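\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\vc}{\mathbf c}\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}\newcommand{\vh}{\mathbf h}
\newcommand{\vo}{\mathbf o}\newcommand{\vu}{\boldsymbol u}
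\newcommand{\vv}{\mathbf v}\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}\newcommand{\vy}{\mathbf y}
\newcommand{\vnu}{\boldsymbol\nu}\newcommand{\val}{\boldsymbol\alpha}
\newcommand{\vbe}{\boldsymbol\beta}\newcommand{\vze}{\boldsymbol\zeta}
\newcommand{\vde}{\boldsymbol\delta}
\newcommand{\bLa}{\boldsymbol\Lambda}\newcommand{\bGa}{\boldsymbol\Gamma}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Limit Theorems for Sample Canonical Direction
Alignment in High-Dimensional Spiked CCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the squared alignment between sample and population
canonical directions in a Gaussian model with finitely many signals and
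dimensions proportional to the sample size. Pu, Zhang and Hu determined its
limit on both sides of the phase transition and proved a central limit theorem
for simple supercritical spikes. We give a short proof of these results under
the same assumptions. With one signal, the alignment is an exact function of
four scalars and one Stieltjes transform, all independent. Its fluctuation then
follows from Lindeberg's theorem and the delta method. Further signals change
the alignment only by $O_p(n^{-1})$. The argument also reduces the asymptotic
variance to a closed form with three terms.
\end{abstract}

\section{Introduction}

Canonical correlation analysis (CCA) goes back to Hotelling \cite{Hotelling}.
It describes the dependence between two random vectors through their most
strongly correlated linear forms. When the dimensions grow in proportion to the
sample size, the estimated coefficient vectors of these forms stay at a positive
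angle from the true ones. Pu, Zhang and Hu \cite{PZH} found the limit and the
fluctuation of this angle. Our purpose is to prove their theorems more simply.

The data matrices $\bX\in\mathbb R^{p\times n}$ and
$\bY\in\mathbb R^{q\times n}$ follow the model
\[
\bX=\bLa\bY+\bGa\bW,\qquad \bGa=(\bI_p-\bLa\bLa^\top)^{1/2},
\]
where all entries of $\bY$ and $\bW$ are independent $\mathcal N(0,n^{-1})$
variables. Let $r_1\ge r_2\ge\cdots$ be the eigenvalues of $\bLa\bLa^\top$,
with orthonormal eigenvectors $\vu_i$. Let $l_1\ge\cdots\ge l_p$ be the
eigenvalues of
\[
(\bX\bX^\top)^{-1}\bX\bP\bX^\top,\qquad \bP=\bY^\top(\bY\bY^\top)^{-1}\bY,
\]
with eigenvectors $\vnu_i$ of unit Euclidean length. The object of study is
$\langle\vu_i,\vnu_i\rangle^2$. Put $\eta=(1-c_1)(1-c_2)$ and $\omega=c_1c_2$,
with $c_1,c_2$ as in the first of the following assumptions. Both are taken
from \cite{PZH}.

\begin{assumption}[On the dimensions]\label{as1}
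As $n\to\infty$, $p/n=c_1+O(n^{-1})$ and $q/n=c_2+O(n^{-1})$, where
$0<c_2<c_1$ and $c_1+c_2<1$.
\end{assumption}

\begin{assumption}[On the population spikes]\label{as2}
The rank $k$ of $\bLa$ and the numbers $r_1,\dots,r_k$ are fixed. With
$r_c=\sqrt{\omega/\eta}$, there is $1\le k_0\le k$ such that
$r_1,\dots,r_{k_0}\in(r_c,1)$ and $r_i<r_c$ for $i>k_0$.
\end{assumption}

\subsection{Previous related theoretical results}

We use two known results, both about eigenvalues only. Let $F$ be the Wachter
law, with density
\[
\frac{\sqrt{(d_+-t)(t-d_-)}}{2\pi c_2\,t(1-t)}\quad\text{on }[d_-,d_+],
\qquad d_\pm=c_1+c_2-2\omega\pm2\sqrt{\eta\omega}\in(0,1).
\]

\begin{theorem}[The null model]\label{th:null}
Let $\bLa=0$ and let Assumption \ref{as1} hold. Then, in probability,
$l_1\to d_+$ and the empirical law of $l_1,\dots,l_q$ converges weakly to $F$.
If $\varphi$ is analytic near $[d_-,d_+]$, then
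\[
\frac1q\sum_{j=1}^q\varphi(l_j)=\int\varphi\dd F+O_p(n^{-1}).
\]
\end{theorem}

For the first two statements see \cite{Wachter} and
\cite[Section 1.1]{BHPZ}. The rate follows from Zheng's central limit theorem
\cite{Zheng}, because the numbers $(n-p)l_j/(p(1-l_j))$, $j\le q$, are the
eigenvalues of a Fisher matrix; see also \cite[Theorem 2.2]{YP}. The centering
there uses $p/n$ and $q/n$. Passing to $c_1$ and $c_2$ costs $O(n^{-1})$, since
$\int\varphi\dd F$ is smooth in these parameters.

For $r\in(r_c,1)$ define
\[
a(r)=c_1+(1-c_1)r,\qquad b(r)=c_2+(1-c_2)r,\qquad D(r)=\eta r^2-\omega,
\]
and $\gamma(r)=a(r)b(r)/r$. Then
\begin{equation}\label{eq:gamma}
\gamma=\eta r+c_1+c_2-2\omega+\frac\omega r,\qquad
1-\gamma=\frac{(1-r)(\eta r-\omega)}{r},\qquad \gamma'=\frac D{r^2}.
\end{equation}
In particular, $\gamma$ is an increasing bijection from $(r_c,1)$ onto
$(d_+,1)$.

\begin{theorem}[Bao, Hu, Pan and Zhou {\cite[Section 1.2]{BHPZ}}]\label{th:out}
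Under Assumptions \ref{as1} and \ref{as2}, $l_i\xrightarrow{p}\gamma(r_i)$ for
$i\le k_0$, and $l_i\xrightarrow{p}d_+$ for each fixed $i>k_0$.
\end{theorem}

The proof in \cite{PZH} also starts from the null spectrum and Theorem
\ref{th:out}, and it uses in addition the second-order outlier expansion of
\cite{BHPZ}. A Schur complement leads to four quadratic and bilinear forms in a
squared resolvent. Their covariances with one another and with the outlier
involve traces of up to four resolvents, which are evaluated by cumulant
expansions and the Poincar\'e inequality.

The closest other work is that of Bykhovskaya and Gorin \cite{BG}, who study the
angle between the canonical variates $\bX^\top\vu_i$ and $\bX^\top\vnu_i$ in
$\mathbb R^n$. They obtain its limit and, in the version of August 2026, its
Gaussian fluctuation. This angle appears below as an intermediate quantity, but
we do not use their results.

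\subsection{Contributions and Overview of Results}

The limit theorems are those of \cite{PZH}. What we add is the proof and the
closed form of the variance. The proof rests on three observations.

First, with one signal, the variate $\bX^\top\vnu_1$ is the top eigenvector of
a rank-one perturbation of a null matrix. Both $l_1$ and the angle between the
variates are therefore given by one Stieltjes transform. In the variable
$r=\gamma^{-1}(z)$, the logarithm of this transform has a limiting covariance
proportional to $1/(\eta rs-\omega)$. This kernel replaces all the resolvent
traces.

Second, the direction of the variate depends on $\bX$ only through its row
space. The remaining randomness in $\bX$ enters the alignment through one
chi-square variable and one normal variable, independent of the rest.

Third, deleting the other signal rows of $\bX$ changes the alignment by
$O_p(n^{-1})$. So the case of one signal is enough.

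Several ingredients are borrowed. Secular equations are the standard tool for
spiked eigenvectors \cite{BGN,BG}. Our rank-one splitting is essentially the
first step in the bidiagonal reduction of the Jacobi ensemble \cite{ES}. The
idea of confining a spike to the first step of such a reduction is used for
Wishart and Wigner matrices in \cite{BV}. Central limit theorems for spectral
measures with Dirichlet weights appear in \cite{Duy}. Below the threshold we
keep the idea of \cite{PZH}, with a spectral window in place of their
regularized resolvent.

\subsection{Organization and notation}

Section \ref{sec:main} states the results. Section \ref{sec:proof} derives the
exact representation and proves the theorems from two lemmas, which are proved
in Section \ref{sec:lemmas}. Section \ref{sec:compare} checks that our variance
equals the expression in \cite{PZH}; the proofs of the theorems do not depend
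on it.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\mu(\varphi)$
for $\int\varphi\dd\mu$. A scalar added to a matrix stands for that multiple of
the identity. Rows of data matrices are regarded as vectors in $\mathbb R^n$.
The abbreviation w.h.p.\ means with probability tending to one.

\section{Main Results}\label{sec:main}

For $r\in(r_c,1)$ set
\begin{equation}\label{eq:d}
d(r)=\frac{c_1(1-r)b(r)}{D(r)},\qquad
\Delta(r)=1+(1-c_1)d(r)=\frac{a(r)(\eta r-\omega)}{D(r)}.
\end{equation}

\begin{theorem}[First-order limit]\label{th1}
Let Assumptions \ref{as1} and \ref{as2} hold.
\begin{enumerate}
\item[(i)] If $i\le k_0$ and $r_i$ is a simple eigenvalue, then
$\langle\vu_i,\vnu_i\rangle^2\xrightarrow{p}1/(1+d(r_i))$.
\item[(ii)] If $k_0<i\le k$, then
$\sum_{j\le k}\langle\vu_j,\vnu_i\rangle^2\xrightarrow{p}0$. In particular,
$\langle\vu_i,\vnu_i\rangle^2\xrightarrow{p}0$.
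\end{enumerate}
\end{theorem}

\begin{theorem}[Central limit theorem]\label{th2}
In the setting of Theorem \ref{th1}(i),
\[
\sqrt n\left(\langle\vu_i,\vnu_i\rangle^2-\frac1{1+d(r_i)}\right)
\xrightarrow{\mathcal D}
\mathcal N\left(0,\frac{\sigma^2(r_i)}{(1+d(r_i))^4}\right).
\]
Here, with $\kappa=\eta rd/c_1$ and $\lambda=1-b-2\kappa$, and with all
functions evaluated at $r$,
\begin{equation}\label{eq:sigma}
\sigma^2(r)=2r^2d^2\left\{\frac{(1-c_2)\Delta^2}{c_1D}
+\frac{(1-c_1)\kappa^2}{c_2D}-\frac{(1-c_2)\lambda^2}{c_2b^2}\right\}.
\end{equation}
\end{theorem}

\begin{proposition}\label{pro}
The variance \eqref{eq:sigma} equals the variance $\sigma^2(r)$ in the central
limit theorem of \cite{PZH}.
\end{proposition}

\begin{remark}
Only $r_i$ has to be simple; the other signals may be repeated or subcritical.
The decomposition \eqref{eq:linear} below shows that $\sigma^2\ge4d^3>0$. For
$(c_1,c_2,r)=(0.5,0.3,0.8)$, the rank-one example of \cite{PZH}, one finds
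$d\approx1.162$ and $\sigma^2\approx90.89$.
\end{remark}

\section{Proof of Main Theorems}\label{sec:proof}

By the singular value decomposition of $\bLa$ and orthogonal invariance, we may
assume that $\vu_j$ is the $j$th coordinate vector and that the rows satisfy
\[
\vx_j=\sqrt{r_j}\,\vy_j+\sqrt{1-r_j}\,\vw_j\quad(j\le k),\qquad
\vx_j=\vw_j\quad(j>k).
\]
The eigenvector equation reads
\begin{equation}\label{eq:eig}
\bX(\bP-l_i)\bX^\top\vnu_i=0.
\end{equation}
Each of $\bX$ and $\bY$, taken alone, has independent $\mathcal N(0,n^{-1})$
entries. Hence all their singular values lie w.h.p.\ in a fixed compact subset
of $(0,2)$; see \cite[Chapter 5]{BS}.

\subsection{Reduction to a Scalar Equation}

In this subsection $k=1$, and we write $r,\vx,l$ for $r_1,\vx_1,l_1$. Put
\[
U=\|\bP\vx\|^2,\qquad V=\|(\bI-\bP)\vx\|^2 .
\]
Given $\bY$, the vector $(\bI-\bP)\vx=\sqrt{1-r}\,(\bI-\bP)\vw_1$ is
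independent of $\bP\vx$, and the law of its length does not depend on $\bY$.
Thus $U$ and $V$ are independent, and
\begin{equation}\label{eq:UV}
nV/(1-r)\sim\chi^2_{n-q},\qquad n(U+V)\sim\chi^2_n .
\end{equation}

\begin{lemma}[Exact representation]\label{lem:exact}
There are random variables $C,N$ and a random probability measure $\mu_n$ with
the following properties.
\begin{enumerate}
\item[(a)] $U,V,C,N,\mu_n$ are independent, $nC\sim\chi^2_{n-p+1}$, and
$N\sim\mathcal N(0,1)$.
\item[(b)] $\mu_n$ has the law of
$\sum_{j=1}^{n-q}g_j^2\delta_{t_j}\big/\sum_{j=1}^{n-q}g_j^2$. Here
$t_1\ge\dots\ge t_{p-1}$ are the eigenvalues of the null model with parameters
$(p-1,q-1,n-1)$, $t_j=1$ for $j\ge p$, and the $g_j$ are independent standard
normal variables, independent of $(t_j)$.
\item[(c)] Let $m_n(z)=\int(t-z)^{-1}\dd\mu_n(t)$, and let $T$ be the squared
tangent of the angle between $\vx$ and $\bX^\top\vnu_1$. Almost surely,
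\begin{gather}
l\,m_n(l)=\frac UV,\qquad T=l(1-l)\frac{m_n'(l)}{m_n(l)}-l,\label{eq:secular}\\
d_n:=\frac1{\langle\vu_1,\vnu_1\rangle^2}-1
=\frac{(U+V)\,T}{\bigl(\sqrt C-N\sqrt{T/n}\bigr)^2}.\label{eq:dn}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: A rank-one perturbation.}
Let $\hat\vx=\vx/\|\vx\|$ and $\rho=U/(U+V)$. Write
\[
\ve=\bP\vx/\|\bP\vx\|=\sqrt\rho\,\hat\vx+\sqrt{1-\rho}\,\vh,
\]
where $\vh\perp\vx$ is a unit vector. The projector $\bP_0=\bP-\ve\ve^\top$ has
rank $q-1$. It annihilates $\vx$ and $\ve$, hence also $\vh$.

Let $\bZ$ consist of the last $p-1$ rows of $\bX$. The polar decomposition of
$\bZ(\bI-\hat\vx\hat\vx^\top)$ gives
\begin{equation}\label{eq:Z}
\bZ=\vze\hat\vx^\top+\bS^{1/2}\bO,\qquad \vze=\bZ\hat\vx .
\end{equation}
Given $(\vx,\bY)$, the factors $\vze,\bS,\bO$ are independent,
$\sqrt n\,\vze$ is standard normal, $n\bS$ is standard Wishart with $n-1$
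degrees of freedom, and the rows of $\bO$ form a uniform orthonormal frame in
$\vx^\perp$.

Put $\bQ=\bO^\top\bO$. The projector onto the row space of $\bX$ is
$\bPi=\hat\vx\hat\vx^\top+\bQ$. By \eqref{eq:eig}, $(l,\bX^\top\vnu_1)$ is the
top eigenpair of
\begin{equation}\label{eq:rankone}
\bPi\bP\bPi=\bQ\bP_0\bQ+\vv\vv^\top,\qquad
\vv=\bPi\ve=\sqrt\rho\,\hat\vx+\sqrt{1-\rho}\,\bQ\vh .
\end{equation}
Choose an orthonormal basis $\vo_1,\dots,\vo_{p-1}$ of the range of $\bQ$ that
diagonalizes $\bQ\bP_0\bQ$, with eigenvalues $t_1\ge\dots\ge t_{p-1}$. Given
$(\vx,\bY)$, the ranges of $\bQ$ and $\bP_0$ are a uniform and a fixed subspace
of $\vx^\perp$. So the $t_j$ have the null law in (b).

\textbf{Step 2: The measure.}
The space $\mathcal H=\vx^\perp\cap\ker\bP_0$ has dimension $n-q$ and contains
$\vh$. The projections $(\bI-\bP_0)\vo_j$ of the $\vo_j$ onto $\mathcal H$ are
mutually orthogonal, with squared lengths $1-t_j$. Write them as
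$\sqrt{1-t_j}\,\vf_j$, complete the $\vf_j$ to an orthonormal basis of
$\mathcal H$, and set $t_j=1$ for $j\ge p$. The compression of $\bI-\bQ$ to
$\mathcal H$ is then $\sum_jt_j\vf_j\vf_j^\top$. Let
\[
\mu_n=\sum_{j=1}^{n-q}\langle\vh,\vf_j\rangle^2\delta_{t_j}
\]
be its spectral measure at $\vh$. The conditional law of $\bQ$ is invariant
under rotations of $\mathcal H$. We may therefore replace $\vh$ by an
independent uniform unit vector of $\mathcal H$ without changing the
conditional law of $\mu_n$. This proves (b), and shows that $\mu_n$ is
independent of $(\vx,\bY)$.

\textbf{Step 3: The variate.}
For $j<p$ we have
$\langle\vh,\vo_j\rangle^2=(1-t_j)\langle\vh,\vf_j\rangle^2$, so
\[
\phi(z):=\sum_{j<p}\frac{\langle\vh,\vo_j\rangle^2}{z-t_j}
=\int\frac{1-t}{z-t}\dd\mu_n(t)=1-(1-z)m_n(z).
\]
Almost surely $\langle\vv,\vo_1\rangle\ne0$, so $l>t_1$. Also $l<1$, because
$p+q<n$. By \eqref{eq:rankone}, $\bX^\top\vnu_1$ is proportional to
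\[
(l-\bQ\bP_0\bQ)^{-1}\vv=\frac{\sqrt\rho}{l}\,\hat\vx
+\sqrt{1-\rho}\sum_{j<p}\frac{\langle\vh,\vo_j\rangle}{l-t_j}\,\vo_j,
\]
and this vector has inner product $1$ with $\vv$. Hence
$\rho/l+(1-\rho)\phi(l)=1$ and $T=-(1-\rho)l^2\phi'(l)/\rho$. Substituting the
formula for $\phi$ gives \eqref{eq:secular}.

\textbf{Step 4: The coefficients.}
Rescale $\vnu_1$ to $(\alpha,\vbe)\in\mathbb R\times\mathbb R^{p-1}$ so that
\[
\alpha\vx+\bZ^\top\vbe=\hat\vx+\sqrt T\,\bO^\top\vc,\qquad\|\vc\|=1 .
\]
By Step 3, $\vc$ is a function of $(\vx,\bY,\bO)$. By \eqref{eq:Z},
\[
\vbe=\sqrt T\,\bS^{-1/2}\vc,\qquad \alpha\|\vx\|=1-\langle\vze,\vbe\rangle .
\]
Define $C=1/(\vc^\top\bS^{-1}\vc)$ and
$N=\sqrt n\,\langle\vze,\vbe\rangle/\|\vbe\|$. Given $(\vx,\bY,\bO)$, we have
$nC\sim\chi^2_{n-p+1}$ by the classical law of a diagonal entry of an inverse
Wishart matrix \cite[Theorem 3.2.12]{Muirhead}. Given $\bS$ as well, $N$ is
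standard normal. This proves (a). Finally,
\begin{equation}\label{eq:coef}
\|\vbe\|^2=T/C,\qquad \alpha=\bigl(1-N\sqrt{T/(nC)}\bigr)\big/\sqrt{U+V},
\end{equation}
and $d_n=\|\vbe\|^2/\alpha^2$ gives \eqref{eq:dn}.
\end{proof}

\subsection{Technical Lemmas}

The first lemma describes $m_n$. Define $m$ on $(d_+,1)$, and the error
$\varepsilon_n$ on $(r_c,1)$, by
\begin{equation}\label{eq:m}
m(\gamma(s))=\frac{s}{a(s)(1-b(s))},\qquad
\varepsilon_n(s)=\log\frac{m_n(\gamma(s))}{m(\gamma(s))}.
\end{equation}
Note that $1-b(s)=(1-c_2)(1-s)$.

\begin{lemma}[Fluctuation of the Stieltjes transform]\label{lem:clt}
On each compact interval in $(r_c,1)$, the function $\varepsilon_n$ is defined
w.h.p., and $\varepsilon_n,\varepsilon_n',\varepsilon_n''$ tend to zero
uniformly, in probability. For $r\in(r_c,1)$ and $\alpha,\beta\in\mathbb R$,
the variable $\sqrt n\,(\alpha\varepsilon_n(r)+\beta\varepsilon_n'(r))$ is
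asymptotically centered normal with variance
\[
\frac{2c_1}{(1-c_2)D}\left\{\Bigl(\alpha-\frac{\beta\eta r}D\Bigr)^2
+\frac{\beta^2\eta\omega}{D^2}\right\}.
\]
\end{lemma}

The second lemma concerns general $k$.

\begin{lemma}[Removal of the other signals]\label{lem:rank}
Let $r_i>r_c$ be simple, and obtain $\tilde\bX$ from $\bX$ by deleting the rows
indexed by $J=\{1,\dots,k\}\setminus\{i\}$. Let $\tilde\vnu$ be the leading
unit sample canonical direction of $(\tilde\bX,\bY)$, extended by zeros on $J$.
Then
\[
\langle\vu_i,\vnu_i\rangle^2=\langle\vu_i,\tilde\vnu\rangle^2+O_p(n^{-1}).
\]
\end{lemma}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorems \ref{th1}(i) and \ref{th2}]
It is enough to prove Theorem \ref{th2}. The pair $(\tilde\bX,\bY)$ follows the
model with the single spike $r_i$ and dimension $p-k+1$. By Lemma
\ref{lem:rank} we may thus assume $k=1$.

\textbf{Step 1: Linearization.}
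By Theorem \ref{th:out}, $\hat r=\gamma^{-1}(l)$ is defined w.h.p.\ and tends
to $r$ in probability. From \eqref{eq:gamma}, \eqref{eq:d} and \eqref{eq:m}, as
functions of $s$,
\[
\gamma\,m(\gamma)=\frac b{1-b},\qquad
\Bigl(\log\frac b{1-b}\Bigr)'=\frac1{(1-s)b},\qquad
\frac{\gamma(1-\gamma)}{\gamma'}=(1-s)b\Delta .
\]
The second equation in \eqref{eq:secular} says that $1+T$ is the value at $z=l$
of $z(1-z)\,\partial_z\log(zm_n(z))$. This is the value at $s=\hat r$ of
$\Delta\{1+(1-s)b\varepsilon_n'\}$. Hence \eqref{eq:secular} becomes
\begin{equation}\label{eq:two}
\log\frac{b(\hat r)}{1-b(\hat r)}+\varepsilon_n(\hat r)=\log\frac UV,\qquad
\frac{T}{1-c_1}=d(\hat r)\left\{1+
\frac{D(\hat r)\Delta(\hat r)}{c_1(1-c_1)}\,\varepsilon_n'(\hat r)\right\}.
\end{equation}
From now on, functions without an argument are evaluated at $r$. Put
\[
(\xi_1,\xi_2,\xi_3,G_0,G_1)=\sqrt n\left(\log\frac Ub,\ \log\frac V{1-b},\
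\log\frac C{1-c_1},\ \varepsilon_n(r),\ \varepsilon_n'(r)\right).
\]
Since $U$ and $V$ are independent, we may divide characteristic functions in
\eqref{eq:UV}. This shows that $\sqrt n(U-b)$ is asymptotically centered normal
with variance $2-2(1-c_2)(1-r)^2=2\{b^2-(1-c_2)r^2\}/c_2$. So
$\xi_1,\xi_2,\xi_3$ are asymptotically centered normal with variances
\[
\frac2{c_2}-\frac{2(1-c_2)r^2}{c_2b^2},\qquad \frac2{1-c_2},\qquad
\frac2{1-c_1}.
\]
The first equation in \eqref{eq:two}, the mean value theorem and Lemma
\ref{lem:clt} give
\[
\sqrt n(\hat r-r)=(1-r)b\,(\xi_1-\xi_2-G_0)+o_p(1),\qquad
\sqrt n\,\varepsilon_n'(\hat r)=G_1+o_p(1).
\]
Moreover $(1-r)b\,d'/d=\lambda-b$, $T/C\xrightarrow{p}d$, and
$\sqrt n\log(U+V)=b\xi_1+(1-b)\xi_2+o_p(1)$. Taking logarithms in
\eqref{eq:dn}, we obtain
\begin{equation}\label{eq:linear}
\sqrt n\log\frac{d_n}d=\lambda\xi_1+(1-\lambda)\xi_2
+\left\{(b-\lambda)G_0+\frac{D\Delta}{c_1(1-c_1)}G_1\right\}
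-\xi_3+2\sqrt d\,N+o_p(1).
\end{equation}
The five terms are independent by Lemma \ref{lem:exact}(a), and each is
asymptotically centered normal.

\textbf{Step 2: The variance.}
Let $\psi=D(1+d)/(c_1r)=1-2b+(1-c_2)r/c_1$. Then
\[
\lambda-b+\frac{(1-c_2)r\Delta}{c_1}=\psi-\kappa,\qquad
\lambda-c_2=-\kappa-\frac{\omega\psi}D .
\]
By Lemma \ref{lem:clt}, half the limiting variance of \eqref{eq:linear} is
\begin{equation}\label{eq:half}
\left[\frac{\lambda^2}{c_2}+\frac{(1-\lambda)^2}{1-c_2}
+\frac{c_1(\psi-\kappa)^2}{(1-c_2)D}\right]
+\frac1{1-c_1}+2d+\frac{c_2\Delta^2}{(1-c_1)D}
-\frac{(1-c_2)r^2\lambda^2}{c_2b^2}.
\end{equation}
As $1+\omega/D=\eta r^2/D$, the bracket equals
\[
1+\frac{(\kappa+\omega\psi/D)^2+(\omega/D)(\psi-\kappa)^2}{c_2(1-c_2)}
=1+\frac{(1-c_1)(1+d)^2}{c_1}+\frac{(1-c_1)r^2\kappa^2}{c_2D}.
\]
Furthermore,
\[
1+\frac{(1-c_1)(1+d)^2}{c_1}+\frac1{1-c_1}+2d+\frac{c_2\Delta^2}{(1-c_1)D}
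=\frac{\Delta^2(1+\omega/D)}{c_1(1-c_1)}=\frac{(1-c_2)r^2\Delta^2}{c_1D}.
\]
So \eqref{eq:half} equals $\sigma^2/(2d^2)$, and
$\sqrt n(d_n-d)\xrightarrow{\mathcal D}\mathcal N(0,\sigma^2)$. The delta
method applied to $\langle\vu_1,\vnu_1\rangle^2=1/(1+d_n)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Let $\bX_1,\bY_1,\bW_1$ consist of the first $k$ rows of $\bX,\bY,\bW$, and let
$\bZ$ consist of the other rows of $\bX$. Split $\vnu_i=(\val,\vbe)$
accordingly. We must show that $\|\val\|\xrightarrow{p}0$.

Fix a small $\epsilon>0$, and let $\bQ$ be the projector onto the row space of
$\bZ$. Let the rows of $\bO$ be an orthonormal basis of the spectral subspace
of $\bQ\bP\bQ$ for $[d_+-\epsilon,d_++\epsilon]$, and put $\bK=\bO(\bP-d_+)$.
These rows lie in the row space of $\bZ$. Hence $\|\bK\bQ\|\le\epsilon$, and
\eqref{eq:eig} gives $\bK\bX^\top\vnu_i=(l_i-d_+)\bO\bX^\top\vnu_i$. By Theorem
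\ref{th:out}, w.h.p.,
\begin{equation}\label{eq:upper}
\|\bK\bX_1^\top\val\|\le\|\bK\bX^\top\vnu_i\|+\|\bK\bZ^\top\vbe\|
\le(|l_i-d_+|+\epsilon)\|\bX\|\le2\epsilon .
\end{equation}
On the other hand, $\|\bK\|\le1$, and $(\bK,\bY)$ is independent of $\bW_1$.
Let $\bLa_1=\diag(\sqrt{r_1},\dots,\sqrt{r_k})$. Chebyshev's inequality, applied
conditionally to each of the $k^2$ entries, yields
\[
\bX_1\bK^\top\bK\bX_1^\top=\bLa_1\bY_1\bK^\top\bK\bY_1^\top\bLa_1
+\frac{\tr\bK\bK^\top}n\,(\bI_k-\bLa_1^2)+O_p(n^{-1/2}).
\]
The first term on the right is positive semidefinite. Each row of $\bK$ has
length at least $\min(d_+,1-d_+)$. By Theorem \ref{th:null} for $(\bZ,\bY)$,
the number of rows divided by $q$ tends to $F([d_+-\epsilon,d_+])$, which is of
order $\epsilon^{3/2}$. Thus
$\|\bK\bX_1^\top\val\|^2\ge c\,\epsilon^{3/2}\|\val\|^2$ w.h.p., with $c>0$
independent of $\epsilon$. With \eqref{eq:upper} this gives
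$\|\val\|^2\le4\sqrt\epsilon/c$ w.h.p., and $\epsilon$ was arbitrary.
\end{proof}

\section{Proofs of Technical Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Use the representation in Lemma \ref{lem:exact}(b), and put
\[
\bar\mu_n=\frac1{n-q}\sum_{j=1}^{n-q}\delta_{t_j},\qquad
\mu=\frac{c_2F+(c_1-c_2)\delta_0+(1-c_1-c_2)\delta_1}{1-c_2}.
\]
Let $\varphi$ be a real rational function with all its poles in $(d_+,1)$.
Theorem \ref{th:null} gives $\max_j|\varphi(t_j)|=O_p(1)$ and
$\bar\mu_n(\varphi)=\mu(\varphi)+O_p(n^{-1})$, and likewise for $\varphi^2$.
Since
\[
\mu_n(\varphi)-\bar\mu_n(\varphi)
=\frac{\sum_j(g_j^2-1)\{\varphi(t_j)-\bar\mu_n(\varphi)\}}{\sum_jg_j^2},
\]
Lindeberg's theorem, applied conditionally on $(t_j)$, shows that
\begin{equation}\label{eq:lind}
\sqrt n\,\{\mu_n(\varphi)-\mu(\varphi)\}\xrightarrow{\mathcal D}
\mathcal N\Bigl(0,\frac{2\Var_\mu(\varphi)}{1-c_2}\Bigr).
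\end{equation}

Next we identify the Stieltjes transform of $\mu$. Partial fractions for
$1/\{t(1-t)(t-z)\}$ reduce that of $F$ to three values of the semicircle
transform. Using $\sqrt{d_-d_+}=c_1-c_2$ and
$\sqrt{(1-d_-)(1-d_+)}=1-c_1-c_2$, we get
\[
\int\frac{\dd\mu(t)}{t-z}
=\frac{\sqrt{(z-d_-)(z-d_+)}+(1-2c_2)z-c_1+c_2}{2(1-c_2)z(1-z)},
\qquad d_+<z<1 .
\]
At $z=\gamma(s)$ the square root is $\eta s-\omega/s$, and the numerator is
$2b(s)(\eta s-\omega)/s$. By \eqref{eq:gamma}, the transform is the function
$m$ of \eqref{eq:m}.

By \eqref{eq:lind}, $m_n$ and its derivatives converge pointwise in probability
to $m$ and its derivatives. A compact interval in $(d_+,1)$ is w.h.p.\ at a
fixed positive distance from all $t_j$, and then each derivative of $m_n$ is
bounded on it by a constant. So the convergence is uniform there. As $m>0$, the
first assertion follows.

Finally, let $\varphi_s(t)=1/\{m(\gamma(s))(t-\gamma(s))\}$. Then
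$\mu(\varphi_s)=1$ and $\varepsilon_n(s)=\log\mu_n(\varphi_s)$, so
\begin{equation}\label{eq:eps}
\alpha\varepsilon_n(r)+\beta\varepsilon_n'(r)
=(\mu_n-\mu)(\alpha\varphi_r+\beta\,\partial_r\varphi_r)+O_p(n^{-1}).
\end{equation}
By \eqref{eq:m}, $\gamma(s)+1/m(\gamma(s))=a(s)/s=1-c_1+c_1/s$. With
$z=\gamma(r)$ and $z'=\gamma(s)$, it follows that
\[
\Cov_\mu(\varphi_r,\varphi_s)=\frac{1/m(z')-1/m(z)}{z-z'}-1
=\frac{c_1/s-c_1/r}{\gamma(r)-\gamma(s)}=\frac{c_1}{\eta rs-\omega}.
\]
Apply $(\alpha+\beta\partial_r)(\alpha+\beta\partial_s)$ and set $s=r$.
Together with \eqref{eq:lind} and \eqref{eq:eps}, this gives the stated limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Call a vector \emph{admissible} if it is a function of $(\tilde\bX,\bP)$ and
has norm $O_p(1)$. For admissible $\vv\in\mathbb R^n$ and $j\in J$,
\begin{equation}\label{eq:small}
\langle\vx_j,\vv\rangle=O_p(n^{-1/2}).
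\end{equation}
Indeed, $\vw_j$ is independent of $\vv$. Also, permuting the rows of $\bY$
other than $\vy_i$ preserves the law of $(\bY,\bW)$ and does not change
$(\tilde\bX,\bP)$. So the $q-1$ ratios
$\langle\vy_j,\vv\rangle^2/(\|\bY\|^2\|\vv\|^2)$, $j\ne i$, have the same mean,
and their sum is at most one.

Let $\tilde l$ be the top eigenvalue for $(\tilde\bX,\bY)$. Put
$\bS=\bX\bX^\top$ and $\bM=\bX(\bP-\tilde l)\bX^\top$. Let $\tilde\bM$ be the
compression of $\bM$ to the space $\mathcal E$ of vectors vanishing on $J$. It
is a function of $(\tilde\bX,\bP)$, and $\tilde\bM\tilde\vnu=0$. For admissible
$\val\in\mathcal E$, \eqref{eq:small} with $\vv=(\bP-\tilde l)\bX^\top\val$
gives
\begin{equation}\label{eq:res}
\bM\val=\tilde\bM\val+\vde,\qquad \vde\perp\mathcal E,\qquad
\|\vde\|=O_p(n^{-1/2}).
\end{equation}
In particular, $\|\bM\tilde\vnu\|=O_p(n^{-1/2})$.

The symmetric matrix $\bS^{-1/2}\bM\bS^{-1/2}$ has eigenpairs
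$(l_j-\tilde l,\bS^{1/2}\vnu_j)$. Since $r_i$ is simple, Theorem \ref{th:out}
for the two models shows that $\min_{j\ne i}|l_j-\tilde l|$ is bounded away
from zero w.h.p. Therefore $\tilde\vnu$ is within $O_p(n^{-1/2})$ of the line
spanned by $\vnu_i$. After a choice of sign,
\[
\|\vnu_i-\tilde\vnu\|=O_p(n^{-1/2}),\qquad
\langle\tilde\vnu,\vnu_i\rangle=1+O_p(n^{-1}).
\]
Take the inner product of \eqref{eq:res} with $\vnu_i$. Since
$\bM\vnu_i=(l_i-\tilde l)\bS\vnu_i$ and
$\langle\vde,\vnu_i\rangle=\langle\vde,\vnu_i-\tilde\vnu\rangle$, we find
\[
\langle\tilde\bM\val,\vnu_i\rangle
=(l_i-\tilde l)\,\val^\top\bS\vnu_i+O_p(n^{-1}).
\]
The choice $\val=\tilde\vnu$ gives $l_i-\tilde l=O_p(n^{-1})$. Consequently
$\langle\tilde\bM\val,\vnu_i\rangle=O_p(n^{-1})$ for every admissible
$\val\in\mathcal E$.

By Theorem \ref{th:out} for $(\tilde\bX,\bY)$, w.h.p.\ the kernel of
$\tilde\bM$ in $\mathcal E$ is spanned by $\tilde\vnu$, and its other singular
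values are bounded away from zero. So $\val=\tilde\bM^+\vu_i$ is admissible,
where $\tilde\bM^+$ is the pseudoinverse, and
$\tilde\bM\val=\vu_i-\langle\vu_i,\tilde\vnu\rangle\tilde\vnu$. This choice
gives
\[
\langle\vu_i,\vnu_i\rangle
=\langle\vu_i,\tilde\vnu\rangle\langle\tilde\vnu,\vnu_i\rangle+O_p(n^{-1})
=\langle\vu_i,\tilde\vnu\rangle+O_p(n^{-1}).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{pro}}\label{sec:compare}

Theorems \ref{th1} and \ref{th2} are now proved. This section only simplifies
the expression printed in \cite{PZH}, which we denote by $\sigma_*^2$.

\medskip\noindent\textbf{Step 1: The expression.}
Let a dot denote $(r^2/D)\,\partial_r$, the derivative with respect to
$\gamma$. Put
\[
t=1-\gamma,\quad y=\frac ar,\quad \beta=\frac{c_2}{1-c_1},\quad
w=1-r+\frac{rt}{c_2}=\frac{(1-r)b}\beta,\quad
e=\frac{\omega(1-c_2)r^2}{(\eta r-\omega)^2D}.
\]
In the notation of \cite{PZH}, $e=F_1+\gamma F_2$. The other auxiliary
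functions, printed there with the derivatives expanded, are
\begin{gather*}
P_1=\frac e{c_2y^2},\qquad Q_5=e+\frac\gamma2\dot e,\qquad
F_3=P_1+\frac\gamma2\dot P_1,\qquad P_3=\frac{F_3+tyeP_1}{c_2y^2},\\
Q_3=c_2y^2\Bigl(P_3+\frac\gamma3\dot P_3\Bigr)+y\{(P_1-tF_3)e-tP_1Q_5\}.
\end{gather*}
Their variance is
\begin{equation}\label{eq:star}
\sigma_*^2=2\Theta-\frac{2(1-c_2)r^2t^4e^2}{c_2^3}-\frac{2LH}{\Delta_{ii}}
+\frac{2L^2(1-r)^2(2\eta r+c_1+c_2-2\omega)D}{r^2},
\end{equation}
where the first two terms collect their $A_1+A_2+A_3$, and
\begin{gather*}
\Theta=t^2w^2Q_3-2\gamma t(1-r)wF_3+(1-r)^2\gamma^2P_1,\\
L=\frac{2w(e-tQ_5)}\gamma,\qquad
H=2w^2t(e-tQ_5)-\frac{2(1-c_2)r^2t^3ye}{c_2^2}.
\end{gather*}
The constant $-\Delta_{ii}$ is the limiting slope, at $z=\gamma(r_i)$, of the
$(i,i)$ entry of the Schur complement of the noise block in
$\bX(\bP-z)\bX^\top$. This entry involves only $(\tilde\bX,\bY)$, and its
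second derivative is $O_p(1)$ near $\gamma(r_i)$ by Theorem \ref{th:null}. Its
derivative at $\tilde l$ is
$-\|\bX^\top\tilde\vnu\|^2/\langle\vu_i,\tilde\vnu\rangle^2$. By
\eqref{eq:coef} and \eqref{eq:two}, this equals
$-(1+T)/\alpha^2\xrightarrow{p}-\Delta$. Thus $\Delta_{ii}=\Delta$.

\medskip\noindent\textbf{Step 2: The auxiliary functions.}
Let $\theta=(\eta r-\omega)/D$, so that $r\theta=1+c_2d/b$ and
$\theta-1=\eta r(1-r)/D$. Put
\[
e_1=t^2e=\frac{\omega(1-c_2)(1-r)^2}D=(1-b)(r\theta-1),\qquad e_2=rb\theta^2 .
\]
Exchanging $c_1$ and $c_2$ in \eqref{eq:d} gives
$b\theta=1+c_2(1-c_2)(1-r)a/D$. The derivation
$\delta f=bt\dot f=r(1-r)b\theta f'$ therefore satisfies
\begin{gather*}
\delta t=-bt,\qquad \delta y=1-y(1+e_1),\qquad \delta e_1=-2e_1e_2,\\
\delta e_2=e_2\{\theta(3b+r+2rb)-2b-4e_2\}.
\end{gather*}
Since $\gamma=yb=1-t$, we obtain in turn
\begin{gather*}
tQ_5=e(1-ye_2),\qquad tF_3=yP_1(1+e_1-e_2),\qquad
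P_3=\frac{e_1(1+2e_1-e_2)}{c_2^2t^3y^3},\\
\begin{aligned}
c_2t^2Q_3/e&=\bigl(1+e_1-\tfrac23e_2\bigr)(1+2e_1-e_2)
+\tfrac13\delta(2e_1-e_2)+e_1(2e_2-1-e_1)\\
&=(1+e_1)^2+2e_2^2-e_2\{b+\theta(2r+b-rb)\}.
\end{aligned}
\end{gather*}

\medskip\noindent\textbf{Step 3: Summation.}
We use $1+e_1-\beta=\theta(b-\beta)$ and $rb\theta=b+c_2d$ in the first line
below, and $b-r=c_2(1-r)$ and $dD=c_1(1-r)b$ in the second:
\begin{align*}
\frac{c_2\Theta}{w^2e\theta^2}
&=(b-\beta)^2+2(b+c_2d)^2-rb(b-2\beta)-(b+c_2d)(2r+b-rb)\\
&=\beta^2+\beta d\{(1-c_1)(3b-2r+rb)-2D\}+2c_2^2d^2\\
&=\beta^2\{\Delta^2+(1-c_1)^2d^2\eta r^2/\omega\}.
\end{align*}
For the last equality, the braces in the second line equal
$2c_2+(1-c_1)(1-r)b$. Set $\Omega_1=(1-c_1)/(c_2D)$ and
$\Omega_2=(1-c_2)/(c_2b^2)$. As
$w^2e\theta^2\beta^2/c_2=(1-c_2)r^2d^2/(c_1D)$, we get
\[
\frac{\Theta}{r^2d^2}=\frac{(1-c_2)\Delta^2}{c_1D}+\Omega_1\kappa^2 .
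\]
These are the first two terms in the braces of \eqref{eq:sigma}. Next,
$e-tQ_5=yee_2$ gives
\[
L=\frac{2\eta r^3d}{D^2},\qquad
\frac H\Delta=\frac{2d^2D^2}{c_1}\{\kappa\Omega_1-(1-b)\Omega_2\}.
\]
Also $e_1=(1-b)c_2d/b$ and
$2\eta r+c_1+c_2-2\omega=b^2D(\Omega_1-\Omega_2)$. After division by $2r^2d^2$,
the last three terms of \eqref{eq:star} therefore add up to
\[
-\Omega_2(1-b)^2-4\kappa\{\kappa\Omega_1-(1-b)\Omega_2\}
+4\kappa^2(\Omega_1-\Omega_2)=-\Omega_2\lambda^2 .
\]
This is the third term in \eqref{eq:sigma}, so $\sigma_*^2=\sigma^2$. \qed

\begin{thebibliography}{99}

\bibitem{BS}
Bai, Z. and Silverstein, J. W. (2010).
\emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed.
Springer.

\bibitem{BHPZ}
Bao, Z., Hu, J., Pan, G., and Zhou, W. (2019).
Canonical correlation coefficients of high-dimensional Gaussian vectors: finite
rank case. \emph{Ann. Statist.}, 47:612--640. arXiv:1704.02408.

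\bibitem{BGN}
Benaych-Georges, F. and Nadakuditi, R. R. (2011).
The eigenvalues and eigenvectors of finite, low rank perturbations of large
random matrices. \emph{Adv. Math.}, 227:494--521.

\bibitem{BV}
Bloemendal, A. and Vir\'ag, B. (2013).
Limits of spiked random matrices I.
\emph{Probab. Theory Related Fields}, 156:795--825.

\bibitem{BG}
Bykhovskaya, A. and Gorin, V. (2026).
High-dimensional canonical correlation analysis.
arXiv:2306.16393, version dated August 29, 2026.

\bibitem{Duy}
Duy, T. K. (2016).
On spectral measures of random Jacobi matrices. arXiv:1601.01146.

\bibitem{ES}
Edelman, A. and Sutton, B. D. (2008).
The beta-Jacobi matrix model, the CS decomposition, and generalized singular
value problems. \emph{Found. Comput. Math.}, 8:259--285.

\bibitem{Hotelling}
Hotelling, H. (1936).
Relations between two sets of variates. \emph{Biometrika}, 28:321--377.

\bibitem{Muirhead}
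Muirhead, R. J. (1982).
\emph{Aspects of Multivariate Statistical Theory}. Wiley.

\bibitem{PZH}
Pu, Z., Zhang, X., and Hu, J. (2026).
Asymptotic theory for sample canonical direction alignment in high-dimensional
spiked CCA. arXiv:2606.09153.

\bibitem{Wachter}
Wachter, K. W. (1980).
The limiting empirical measure of multiple discriminant ratios.
\emph{Ann. Statist.}, 8:937--957.

\bibitem{YP}
Yang, Y. and Pan, G. (2015).
Independence test for high dimensional data based on regularized canonical
correlation coefficients. \emph{Ann. Statist.}, 43:467--500.

\bibitem{Zheng}
Zheng, S. (2012).
Central limit theorems for linear spectral statistics of large dimensional
$F$-matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:444--476.

\end{thebibliography}
\end{document}
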